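# Exponential Mixing and Large Deviations of Fractional Reaction-Diffusion Systems on Unbounded Domains Driven by One Localized Brownian Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fractional stochastic reaction-diffusion systems on $\mathbb R^n$ with a polynomial drift of arbitrary odd degree. The lower-order terms are unrestricted inside an arbitrarily large ball, so the deterministic dynamics need not be contracting, gradient or order preserving. The noise is additive, and it may be arbitrarily weak and confined to an arbitrarily small ball. For scalar equations, and for suitable systems, it may consist of a single Brownian motion in every space dimension. For a generic noise profile we prove global approximate controllability in arbitrarily short time, exponential mixing to a unique invariant measure of full support, and the Donsker–Varadhan large deviation principle. The last two results are uniform over all initial data. All three can fail for the classical Laplacian. The proof uses nonlocal diffusion to turn the noise into point sources, and then locates every point by its distances from $n+1$ of these sources.

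## 1. Introduction

This paper deals with the long-time statistics of the system

$$du^\varepsilon+(-\Delta)^\alpha u^\varepsilon\,dt+F(x,u^\varepsilon)\,dt=\sqrt\varepsilon\sum_{k=1}^m\sigma_k(x)\,dW_k,\qquad x\in\mathbb R^n,\ t>0,\tag{1.1}$$

with initial condition

$$u^\varepsilon(0,x)=u_0(x).\tag{1.2}$$

Here $\alpha\in(0,1)$, $\varepsilon\in(0,1]$, and $u^\varepsilon$ takes values in $\mathbb R^N$. The drift $F$ is a polynomial in $u$ of odd degree $d\ge3$. The profiles $\sigma_k$ are smooth with compact support, and the $W_k$ are independent standard Brownian motions.

For scalar equations, Wang [22] proved the Freidlin–Wentzell large deviation principle (LDP) on finite time intervals, allowing multiplicative noise. That principle measures the cost of a path by the energy of the controls producing it. It does not say which states can be produced, whether the system forgets its initial state, or how unlikely atypical long-time behavior is. Large deviations of invariant measures on $\mathbb R^n$ were later obtained in [23, 24]. In [24] the damping is taken so large that one equilibrium attracts everything. See [16] for related work on non-autonomous equations.

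Without such contraction, ergodicity must come from the noise. On unbounded domains it has been proved when sufficiently many modes are forced directly [20]. On bounded domains, the theory of Hairer and Mattingly [10] needs only a few modes. In its application to reaction-diffusion equations, new directions arise as products of the noise profiles. Such products never leave the support of the noise, and for one Brownian motion they are constant on the level sets of its profile. Butkovsky and Scheutzow [4] treated a scalar equation with one spatially constant mode by the comparison principle.

Noise that is localized in space is harder to handle. Shirikyan [21] treated bounded localized noise. For localized white noise, mixing was proved only recently, by Liu, Xiang and Zhang, for the one-dimensional Allen–Cahn equation [17] and the Navier–Stokes equation [18]. Large deviations of occupation measures in the sense of Donsker and Varadhan [6] are known for randomly kicked equations [11] and for degenerate white noise in Fourier space [19], on bounded domains.

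We show that for fractional diffusion one localized Brownian motion can do all of this. A model case is

$$du+\big((-\Delta)^\alpha u+u^3+q(x)u\big)dt=\sqrt\varepsilon\,h(x)\,dW,$$

where $q\in C_b^\infty$ is bounded below by a positive constant near infinity and is otherwise arbitrary. The profile $h$ is a generic test function on any prescribed ball. For this equation, and for the systems described in Section 3, we prove the following.

* Every state can be steered arbitrarily close to every other state in any positive time (Theorem 4.1).
* There is a unique invariant measure. It has full support and attracts all solutions exponentially, uniformly in the initial data (Theorem 5.1).
* The occupation measures satisfy the full LDP, uniformly in the initial data (Theorem 6.1).

To our knowledge, these are the first such results for localized finite-dimensional white noise on $\mathbb R^n$ without a restriction on the dynamics in the bulk. They do not hold for $\alpha=1$ (Proposition 7.1). We do not treat multiplicative noise, and we do not estimate the mixing rate in terms of $\varepsilon$.

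The main idea is as follows. Products of $h$ isolate the point $x_0$ where $|h|$ is largest. A pulse concentrated at $x_0$ is felt elsewhere through the kernel $|x-x_0|^{-n-2\alpha}$, so the distance to $x_0$ becomes a new available function. This isolates a second point, and so on. Distances to $n+1$ points determine position, which gives every direction supported in $\{h\ne0\}$. Unique continuation for $(-\Delta)^\alpha$ then reaches the rest of $\mathbb R^n$.

Several ingredients are borrowed. Scaling and saturation of control systems come from [1, 8]. Unique continuation is used to obtain density for linear nonlocal equations in [7, 25]. The pathwise bracket argument follows [2, 10]. The passage from linearized controllability to a spectral gap follows the ideas of [9, 10, 15], and the use of Feynman–Kac semigroups follows [11, 14]. The new elements are the point-source mechanism, its realization by nonlinear controls, and the treatment of the far field for potentials of arbitrary size.

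Section 2 collects tools. Section 3 gives the assumptions and uniform estimates. Section 4 proves controllability, Section 5 mixing, and Section 6 the LDP. Section 7 treats $\alpha=1$.

## 2. Unique continuation and a large deviation criterion

Write $A=(-\Delta)^\alpha$ and $P_t=e^{-tA}$. By [3], the kernel of $P_t$ satisfies

$$p_t(x)\asymp t\,\big(t^{1/(2\alpha)}+|x|\big)^{-n-2\alpha}.\tag{2.1}$$

Our phase space is

$$H=L^2(\mathbb R^n,\rho\,dx;\mathbb R^N),\qquad\rho(x)=(1+|x|)^{-n-2\alpha},$$

with norm $\|\cdot\|$. It contains both $L^2$ and $L^\infty$. The symbol $(\cdot,\cdot)$ denotes the unweighted pairing. Since $P_t\rho\le Cp_{t+1}\le C(1+t)\rho$, Jensen's inequality gives

$$\|P_tu\|\le C(1+t)^{1/2}\|u\|.\tag{2.2}$$

For $t,R>0$, the operator $1_{\{|x|\le R\}}P_t$ is compact on $H$, because its kernel with respect to the finite measure $\rho\,dy$ is bounded.

Let $\mathcal B=C_b^\infty(\mathbb R^n;\mathbb R^N)$ with its Fréchet topology, and let $\mathcal D=C_c^\infty(\mathbb R^n;\mathbb R^N)$. The operator $A$ is continuous on $\mathcal B$. The space $\mathcal B$ is dense in $H$, and its bounded subsets are relatively compact in $H$.

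For a matrix $B$, the notation $B\ge b$ means $B\xi\cdot\xi\ge b|\xi|^2$ for all $\xi$. Suppose that $\delta$ is a bounded classical solution of $\partial_t\delta+A\delta+B\delta=f$, with $B(t,x)\ge b(t,x)$ bounded. Kato's inequality states that

$$\partial_t|\delta|+A|\delta|+b|\delta|\le|f|.\tag{2.3}$$

If $\Gamma$ is the stable process generated by $-A$, the Feynman–Kac formula gives

$$|\delta(t,x)|\le\mathbb E_x\Big[e^{-\mathfrak b(t)}|\delta(0,\Gamma_t)|+\int_0^te^{-\mathfrak b(s)}|f(t-s,\Gamma_s)|\,ds\Big],\tag{2.4}$$

where $\mathfrak b(s)=\int_0^sb(t-r,\Gamma_r)\,dr$.

We use the following two published results.

**Proposition 2.1** ([7, Theorem 1.2]). *If $\phi\in L^2(\mathbb R^n)$, and both $\phi$ and $A\phi$ vanish on a nonempty open set, then $\phi=0$.*

**Proposition 2.2** ([5, Corollary 4.6.14]). *Let $(L_t)_{t\ge1}$ be random elements of a locally convex Hausdorff space $E$, exponentially tight with speed $t$. Suppose that $\Lambda(V)=\lim_{t\to\infty}t^{-1}\log\mathbb E\,e^{t\langle V,L_t\rangle}$ exists, is finite and is Gateaux differentiable on $E^*$. Then $(L_t)$ satisfies the LDP with speed $t$, and the Legendre transform of $\Lambda$ is its good rate function.*

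Let $\Omega=\{w\in C([0,1];\mathbb R^m):w(0)=0\}$. The next lemma is known in stronger forms [2, 10].

**Lemma 2.3.** *There is a Borel set $\Omega_*\subset\Omega$ of full Wiener measure with the following property. Let $w\in\Omega_*$, and let $\Pi(t,\omega)$ be a polynomial in $\omega\in\mathbb R^m$ with coefficients in $C^1[0,1]$. If $\Pi(t,w(t))=0$ for all $t$, then $\Pi\equiv0$.*

*Proof.* Let $\Omega_*$ consist of the paths whose quadratic covariations along the dyadic partitions equal $\delta_{kl}t$ for all $t$. Multiply the increments of $\Pi(s,w(s))$ by those of $w_k$, and sum over $[0,t]$. By Taylor's formula, the sums converge to $\int_0^t\partial_{\omega_k}\Pi(s,w(s))\,ds$. Hence $\partial_{\omega_k}\Pi$ satisfies the same hypothesis as $\Pi$. By induction, all derivatives of $\Pi(t,\cdot)$ vanish at $w(t)$. ∎

## 3. Existence of solutions and uniform estimates

We assume that

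$$F(x,u)=F_d(u)+\sum_{j=0}^{d-1}F_j(x,u),$$

where $d\ge3$ is odd, $F_j$ is a homogeneous polynomial map of degree $j$ in $u$, and the coefficients belong to $C_b^\infty(\mathbb R^n)$. A deterministic force is included in $F_0$. With $D$ denoting the derivative in $u$, we require constants $c_0,\lambda,R_0>0$ such that

$$DF_d(u)\ge c_0|u|^{d-1}\quad\text{for all }u,\tag{3.1}$$

$$DF(x,u)\ge\lambda\quad\text{for all }u\text{ and all }|x|\ge R_0.\tag{3.2}$$

Nothing else is required of the lower-order terms. For $N=1$, condition (3.1) says that the leading coefficient is positive.

Put $B(a,a')=\int_0^1DF(x,a+\theta(a'-a))\,d\theta$, so that $F(x,a')-F(x,a)=B(a,a')(a'-a)$. Then

$$B(a,a')\ge c(|a|+|a'|)^{d-1}-C,\qquad B(a,a')\ge\lambda-C1_{\{|x|<R_0\}}.\tag{3.3}$$

Let $\widetilde F$ be the symmetric $d$-linear form of $F_d$. Given a subspace $L_0\subset\mathbb R^N$, define

$$L_j=\operatorname{span}\{\widetilde F(\xi_1,\dots,\xi_d):\ \xi_i\in L_{j_i},\ j_1+\dots+j_d=j-1\}.$$

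We assume that $\sigma_k\in\mathcal D$, and that there are a scalar function $h\in C_c^\infty(\mathbb R^n)$ and a subspace $L_0$ with the following properties.

**(N1)** The span of $\sigma_1,\dots,\sigma_m$ contains $h\xi$ for every $\xi\in L_0$.

**(N2)** $L_j=\mathbb R^N$ for some $j\ge0$.

**(N3)** The set $\mathcal O=\{h\ne0\}$ contains affinely independent points $x_0,\dots,x_n$ such that, for each $j$, the point $x_j$ is the only solution $x$ of
$$|h(x)|=|h(x_j)|,\qquad|x-x_i|=|x_j-x_i|\quad(i<j).$$

Condition (N2) always holds for $L_0=\mathbb R^N$. Thus $N$ Brownian motions suffice, and one suffices for a scalar equation.

One Brownian motion can also suffice for a system. On $\mathbb C=\mathbb R^2$, take the Ginzburg–Landau term $F_3(u)=\kappa|u|^2u$ with $\kappa=1+i\beta$, and take $L_0=\mathbb R$. Condition (3.1) holds for $\beta^2<3$. The space $L_3$ contains $\kappa(9-3\beta^2+4i\beta)$ and $\kappa(3+\beta^2+2i\beta)$, so (N2) holds unless $\beta^2\in\{0,3/5\}$.

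Some condition like (N3) is needed. If the noise and the drift share a reflection symmetry, then the symmetric functions form a proper closed invariant subspace. However, (N3) is generic.

**Lemma 3.1.** *For every ball $O$, the functions satisfying (N3) contain a subset of $C_c^\infty(O)$ that is open and dense in the $C^2$ norm.*

*Proof.* Consider those $h$ for which there are points $x_j$ and radii $r_{ij}$ with the following properties. The point $x_0$ is the unique maximum point of $h^2$, and it is nondegenerate. For $1\le j\le n$, the set $\Sigma_j=\{x:|x-x_i|=r_{ij},\ i<j\}$ is an $(n-j)$-sphere of positive radius in $\mathcal O$, and $x_j$ is the unique maximum point of $h^2$ on $\Sigma_j$, again nondegenerate.

The sphere $\Sigma_j$ does not meet the affine hull of $x_0,\dots,x_{j-1}$, so (N3) holds. Unique nondegenerate maxima persist and move continuously under $C^2$ perturbations. By induction on $j$, this set of functions is open.

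For density, start with $h\ne0$ and construct the points in order. Take $\Sigma_0=\mathbb R^n$. For $j\ge1$, let $\Sigma_j$ be a small sphere centered at $x_0$ and orthogonal to the affine hull of the previous points. Choose a maximum point $x_j$ of $h^2$ on $\Sigma_j$. Multiply $h$ by $1+\eta\chi$, where $\chi\ge0$ is a bump supported away from the previous points, with a unique nondegenerate maximum at $x_j$. For small $\eta>0$, this gives the property at $x_j$ and preserves the earlier ones. ∎

For example, (N3) holds for a sum of $n+1$ disjoint bumps of decreasing heights, each with a single peak, that are sufficiently narrow and centered at affinely independent points.

Let $\zeta$ be a piecewise continuous path in a finite-dimensional subspace of $\mathcal D$. The solution driven by $\zeta$ is $u=y+\zeta$, where

$$\partial_ty+A(y+\zeta)+F(x,y+\zeta)=0,\qquad y(0)=u_0.\tag{3.4}$$

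For a continuous path $w$ with $w(0)=0$ and $\zeta=\sigma w:=\sum_k\sigma_kw_k$, we write $u(t)=\Phi_t(u_0,w)$. The solution of (1.1)–(1.2) is $u^\varepsilon(t)=\Phi_t(u_0,\sqrt\varepsilon W)$.

**Lemma 3.2.** *For $u_0\in\mathcal B$, problem (3.4) has a unique global solution in $\mathcal B$, and this solution depends continuously on $\zeta$ in the uniform norms. The map $\Phi$ extends continuously to $u_0\in H$, and*

$$|\Phi_t(u_0,w)-\Phi_t(u_0',w)|\le e^{Ct}P_t|u_0-u_0'|,\tag{3.5}$$

*with $C$ independent of $w$. For $t,M>0$, the closure $K_{t,M}$ in $H$ of*

$$\{\Phi_t(u_0,w):u_0\in H,\ \textstyle\sup_{[0,t]}|w|\le M\}$$

*is bounded in $\mathcal B$ and compact in $H$.*

*Proof.* Local solutions exist by contraction in $C_b^k$. Write $F(x,y+\zeta)=F(x,\zeta)+B(\zeta,\zeta+y)y$. By (2.3) and (3.3),

$$\partial_t|y|+A|y|+c|y|^d\le C|y|+\|A\zeta+F(\cdot,\zeta)\|_\infty.$$

Comparison with spatially constant supersolutions shows that $y$ stays bounded. It also gives, for $\sup|w|\le M$,

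$$\|y(t)\|_\infty\le C_M\big(1+t^{-1/(d-1)}\big)\tag{3.6}$$

independently of $u_0$. For $t\le1$, the operator $P_t$ maps the Hölder–Zygmund space $C^s$ to $C^{s+\alpha}$ with norm at most $Ct^{-1/2}$. Repeated use of Duhamel's formula therefore turns uniform bounds into bounds in $\mathcal B$. This proves global existence and the assertion on $K_{t,M}$.

The difference of two solutions satisfies a linear equation with matrix $B\ge-C$. Thus (2.4) gives (3.5) and the continuity in $\zeta$. The extension to $H$ follows from (3.5) and (2.2). ∎

In particular, (1.1) defines a Feller process on $H$. For each $t>0$, its transition probabilities are tight, uniformly in the initial state.

The next lemma replaces the compactness of the linearized flow, which fails on $\mathbb R^n$.

**Lemma 3.3.** *There is a constant $C_0$ with the following property. For all $t\ge1$ and $M>0$ there is a finite set $\mathcal E\subset\mathcal B$ such that*

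$$\operatorname{dist}\Big(\frac{\Phi_t(u_0',w)-\Phi_t(u_0,w)}{\|u_0'-u_0\|},\ \mathcal E\Big)\le C_0e^{-\lambda t/2}$$

*whenever $u_0\ne u_0'$ belong to $\mathcal B$ and $\sup_{[0,t]}|w|\le M$.*

*Proof.* Let $\delta(s)$ be the quotient at time $s$. It solves $\partial_s\delta+A\delta+B\delta=0$, and $\|\delta(s)\|\le C_t$ for $s\le t$. By (2.3) and (3.3),

$$|\delta(t)|\le e^{-\lambda t}P_t|\delta(0)|+C\int_0^tP_{t-s}\big(1_{\{|x|<R_0\}}|\delta(s)|\big)\,ds.$$

By (2.1), the last term is at most $C_t$ on $\{|x|\ge2R_0\}$. Since $\rho$ is integrable, we can choose $R=R(t)$ such that

$$\|1_{\{|x|>R\}}\delta(t)\|\le C(1+t)^{1/2}e^{-\lambda t}+e^{-\lambda t/2}.$$

By (3.6), the matrix $B$ is uniformly bounded on $[t-\frac12,t]$. Hence, for $\tau\le\frac12$,

$$\|\delta(t)-P_\tau\delta(t-\tau)\|\le C_{t,M}\,\tau.$$

The operator $1_{\{|x|\le R\}}P_\tau$ is compact, so the functions $1_{\{|x|\le R\}}\delta(t)$ form a totally bounded set. Take for $\mathcal E$ a finite $e^{-\lambda t/2}$-net of this set, chosen in $\mathcal B$. ∎

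## 4. Controllability of the nonlinear and linearized equations

The first main result is stated below.

**Theorem 4.1.** *Suppose (3.1)–(3.2) and (N1)–(N3) hold. For all $u_0,u_1\in H$ and $t,\eta>0$, there is a smooth path $w$ such that $\|\Phi_t(u_0,w)-u_1\|<\eta$.*

We begin with an algebraic lemma that serves both the nonlinear and the linearized problem.

Let $Y$ be a linear subspace of $\mathcal D$. Call $z\in\mathbb R^n$ a *source* of $Y$ if every neighborhood of $z$ contains the support of a scalar function $\chi\ge0$ such that $\chi(z)>0$, the boundary of $\{\chi>0\}$ is a null set, and $\chi\xi\in Y$ for all $\xi\in\mathbb R^N$. Call $Y$ *saturated* if the following hold.

**(S1)** $Y$ contains $hL_0$, and it is closed in $\mathcal D$ for the topology of $\mathcal B$.

**(S2)** If $g\in Y$, then $F_d(g)\in Y$.

**(S3)** If $z$ is a source and $g\in Y$ vanishes near $z$, then $|x-z|^{-n-2\alpha}DF_d(g)\xi\in Y$ for all $\xi\in\mathbb R^N$.

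**Lemma 4.2.** *If $Y$ is saturated, then every element of $C_0(\mathcal O;\mathbb R^N)$ is a uniform limit of elements of $Y$.*

*Proof.* **Step 1: an algebra of scalar functions.** By (S2) and polarization, $Y$ is closed under $\widetilde F$. By induction, $h^{1+j(d-1)}L_j\subset Y$. The matrix $DF_d(\xi)$ is invertible for $\xi\ne0$ by (3.1), and it maps $L_j$ into $L_{j+1}$ when $\xi\in L_0$. Hence $L_j=\mathbb R^N$ for all large $j$.

Let $\mathcal S$ be the space of scalar functions $f$ such that $f\xi\in Y$ for all $\xi$. It is closed under $d$-fold products, because

$$\widetilde F(f_1\xi,\dots,f_{d-1}\xi,f_d\xi')=d^{-1}f_1\cdots f_d\,DF_d(\xi)\xi'.$$

Put $s=\operatorname{sign}h$ and $\mathcal R=\{f\in C_c^\infty(\mathcal O):sf\in\mathcal S\}$. For $\theta\in C_c^\infty(0,\infty)$ and large $j$, we can write $s\,\theta(|h|)=h^{1+j(d-1)}\theta_1(h^{d-1})$ with $\theta_1$ smooth. Approximating $\theta_1$ and its derivatives by polynomials, we obtain $\theta(|h|)\in\mathcal R$.

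Given $f_1,f_2\in\mathcal R$, choose $\theta$ with $\theta(|h|)=1$ on their supports. Then

$$sf_1f_2=(sf_1)(sf_2)\big(s\,\theta(|h|)\big)^{d-2}\in\mathcal S.$$

Thus $\mathcal R$ is an algebra. By (S1), it contains $\Theta(f_1,\dots,f_k)$ whenever $f_i\in\mathcal R$ and $\Theta$ is smooth with $\Theta(0)=0$.

**Step 2: resolved points are sources.** Call $z\in\mathcal O$ *resolved* if there is a finite family $\mathbf f$ in $\mathcal R$ such that $\mathbf f(z)\ne0$ and $\mathbf f(x)\ne\mathbf f(z)$ for all $x\ne z$.

For such a point, let $\chi=\Theta(|\mathbf f-\mathbf f(z)|^2)$. Here $\Theta$ is smooth, equals one near zero, is positive on $[0,r)$ and vanishes on $[r,\infty)$. For small $r$ we have $\chi\in\mathcal R$, and its support shrinks to $z$ as $r\to0$. For all but countably many $r$, the boundary of $\{\chi>0\}$ is null. Since $s$ is constant near $z$, we have $\chi\in\mathcal S$ for small $r$. Hence $z$ is a source.

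**Step 3: trilateration.** Let $0\le j\le n+1$, and suppose that $x_0,\dots,x_{j-1}$ are resolved. Let $z\in\mathcal O$ be another point, uniquely determined by $|h(z)|$ and the distances $|z-x_i|$, $i<j$. We show that $z$ is resolved.

By Step 2, choose $\chi_i\in\mathcal R$ equal to one near $x_i$ and zero at $z$. Choose $\theta$ with $\theta(|h(z)|)=1$. Then

$$f=\theta(|h|)\prod_{i<j}(1-\chi_i)$$

belongs to $\mathcal R$, equals one at $z$, and vanishes near each $x_i$ with $i<j$. Applying (S3) to $g=sf\xi$ with $\xi\ne0$ gives $f^{d-1}|x-x_i|^{-n-2\alpha}\in\mathcal S$. Multiplying by $s$ and squaring, we see that the functions

$$f,\qquad f|h|,\qquad f^{2d-2}|x-x_i|^{-2n-4\alpha}\quad(i<j)$$

all belong to $\mathcal R$. This family resolves $z$.

By (N3) and induction, $x_0,\dots,x_n$ are resolved. Distances to these points determine a point of $\mathbb R^n$, so every point of $\mathcal O$ is resolved. By the Stone–Weierstrass theorem, $\mathcal R$ is dense in $C_0(\mathcal O)$. The same is true of $s\mathcal R\subset\mathcal S$. ∎

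We now turn to the nonlinear control problem. Define

$$\mathcal T(u,u')=\lim_{\eta\downarrow0}\ \inf\{t\ge0:\|\Phi_t(u,w)-u'\|<\eta\text{ for some }w\}.$$

The Lipschitz constant given by (3.5) is independent of $w$. Therefore $\mathcal T$ satisfies the triangle inequality and is lower semicontinuous on $H\times H$. It follows that

$$\mathcal X=\{g\in H:\mathcal T(u,u+\beta g)=0\text{ for all }u\in H,\ \beta\in\mathbb R\}$$

is a closed linear subspace, and that the defining property need only be checked for $u\in\mathcal B$. A path $w$ that changes by a fixed amount in a very short time shows that $\sigma_k\in\mathcal X$.

**Lemma 4.3.** *Let $g\in\mathcal X\cap\mathcal D$ and $u\in H$.*

*(i) $F_d(g)\in\mathcal X$.*

*(ii) For $\beta>0$, we have $\mathcal T(u,G_{g,\beta}u)=0$. Here $G_{g,\beta}u$ is the value at $s=1$ of the solution of the pointwise linear equation*

$$\beta\,\partial_sU=-DF_d(g)U-F_{d-1}(x,g),\qquad U(0)=u.$$

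*(iii) If the boundary of $\{g\ne0\}$ is null, then $\mathcal T(u,J_gu)=0$, where*

$$J_gu=1_{\{g=0\}}(u-Ag)+1_{\{g\ne0\}}b_g,\qquad b_g=-DF_d(g)^{-1}F_{d-1}(x,g).$$

*Moreover, $|b_g|\le C$ independently of $g$, and $b_{\beta g}=b_g$ for $\beta\ne0$.*

*Proof.* The last assertion follows from (3.1) and homogeneity. All the maps involved are continuous on $H$, so we may assume $u\in\mathcal B$.

For $f\in\mathcal X\cap\mathcal D$, let $S^f_tu$ be the solution with constant force $f$, that is, with $\zeta(t)=tf$. Then $\mathcal T(u,S^f_\tau u)\le\tau$. To see this, alternate free evolution for time $\tau/j$ with a jump by $\tau f/j$. The resulting step paths converge uniformly to $tf$, so Lemma 3.2 and lower semicontinuity apply.

For $\ell>0$, put $U(s)=S^f_{\tau s}(u+\ell g)-\ell g$. Then $\mathcal T(u,U(1))\le\tau$, and

$$\partial_sU+\tau AU+\tau\big[F(x,\ell g+U)-f\big]+\tau\ell Ag=0,\qquad U(0)=u.\tag{4.1}$$

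Given a function $\bar U$ with values in $\mathcal B$, let $\mathsf r$ be the result of inserting it into the left side of (4.1). The error $E=U-\bar U$ solves

$$\partial_sE+\tau AE+\tau BE=-\mathsf r,\qquad B=B(\ell g+\bar U,\ell g+U).\tag{4.2}$$

We let $\ell\to\infty$ with three choices of $f$ and $\tau$.

For (i), take $f=0$, $\tau=\ell^{-d}$ and $\bar U=u-sF_d(g)$. Then $\|\mathsf r\|_\infty=O(1/\ell)$, and (2.4) gives $U(1)\to u-F_d(g)$. Since $d$ is odd, scaling $g$ yields every real multiple of $F_d(g)$.

For (ii), take $f=F_d(\ell g)$, which is allowed by (i). Take $\tau=\beta^{-1}\ell^{1-d}$, and let $\bar U$ solve the stated linear equation. Since $d\ge3$, we again have $\|\mathsf r\|_\infty=O(1/\ell)$.

For (iii), take $f=F_d(\ell g)$ and $\tau=1/\ell$. Put $a_\ell(x)=\ell^{d-2}|g(x)|^{d-1}$. For any fixed $\bar U\in C^1([0,1];\mathcal B)$, (3.3) and the form of $F$ give

$$\tau B\ge ca_\ell-C,\qquad|\mathsf r|\le C(1+a_\ell).$$

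Apply (2.4) to (4.2), with the slowed process $\Gamma_{s/\ell}$. Along every path,

$$\int_0^1a_\ell\exp\Big(-c\int_0^sa_\ell\Big)ds\le\frac1c.$$

Thus the quantity inside the expectation is bounded uniformly in the path and in $\ell$. Taking $\bar U=0$ shows that $U$ is uniformly bounded.

Now fix a point $z$. With probability tending to one, the slowed process started at $z$ stays in any prescribed neighborhood of $z$. There are two cases.

If $z\notin\operatorname{supp}g$, take $\bar U=u-sAg$. Then $E(0)=0$ and $\mathsf r=O(1/\ell)$ near $z$. Hence $E(1,z)\to0$.

If $g(z)\ne0$, take the constant $\bar U=b_g(z)$. Then

$$\mathsf r=\ell^{d-2}\big[DF_d(g)b_g(z)+F_{d-1}(x,g)\big]+O(\ell^{d-3}),$$

and the bracket vanishes at $z$. Given $\eta>0$, there is therefore a neighborhood of $z$ on which $a_\ell\to\infty$ uniformly and $|\mathsf r|\le\eta a_\ell$ for large $\ell$. Hence $\limsup|E(1,z)|\le C\eta$, and again $E(1,z)\to0$.

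These cases cover almost every $z$. By dominated convergence, $U(1)\to J_gu$ in $H$. ∎

**Proof of Theorem 4.1.** We first show that $Y=\mathcal X\cap\mathcal D$ is saturated. Properties (S1) and (S2) are already known.

For (S3), let $z$ be a source, and let $g\in Y$ vanish near $z$. Put $g_1=\chi\xi/\int\chi$, with $\chi$ as in the definition of a source. By Lemma 4.3,

$$\mathcal T\big(u,\ J_{\beta g_1}G_{g,\beta}J_{-\beta g_1}u\big)=0.$$

On $\{g_1\ne0\}$ the second argument equals $b_{g_1}$. On $\{g_1=0\}$ it equals

$$e^{-DF_d(g)/\beta}(u+\beta Ag_1)-\beta Ag_1+O(1/\beta).$$

Letting $\beta\to\infty$, we obtain

$$\mathcal T\Big(u,\ 1_{\{g_1=0\}}\big(u-DF_d(g)Ag_1\big)+1_{\{g_1\ne0\}}b_{g_1}\Big)=0.$$

As the support of $\chi$ shrinks to $z$,

$$Ag_1\longrightarrow-C_{n,\alpha}|x-z|^{-n-2\alpha}\xi\quad\text{in }C^\infty\text{ near }\operatorname{supp}g,\tag{4.3}$$

where $C_{n,\alpha}>0$. The measure of $\{g_1\ne0\}$ tends to zero and $b_{g_1}$ stays bounded. Since $\xi$ is arbitrary, (S3) follows.

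By Lemma 4.2, $\mathcal X$ contains every element of $H$ that vanishes outside $\mathcal O$. Let $g$ be a standard mollifier supported in $\mathcal O$, multiplied by a constant vector. Then $J_gu$ and $u-Ag$ agree outside $\mathcal O$, so $Ag\in\mathcal X$.

If $\psi\in H$ is orthogonal to $\mathcal X$, then $\phi=\rho\psi\in L^2$ therefore satisfies $\phi=A\phi=0$ in $\mathcal O$. By Proposition 2.1, $\psi=0$. Hence $\mathcal X=H$ and $\mathcal T\equiv0$.

It remains to prescribe the time. Choose a ball around $u_1$ and $\tau\in(0,t)$ such that the free flow keeps this ball within distance $\eta$ of $u_1$ for time $\tau$. Evolve freely for time $t-\tau$, steer into the ball in time at most $\tau$, and evolve freely for the remaining time. By continuity, the path may be taken smooth. ∎

The same algebraic lemma controls the linearized equation along almost every path of the noise.

**Proposition 4.4.** *Let $u_0\in\mathcal B$, $w\in\Omega_*$ and $u(t)=\Phi_t(u_0,w)$. As $v$ ranges over the smooth paths in $\Omega$, the values $\delta(1)$ of the solutions of*

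$$\partial_t\delta+A\delta+DF(x,u)\delta=\sigma\dot v,\qquad\delta(0)=0,\tag{4.4}$$

*form a dense subspace of $H$.*

*Proof.* Let $\psi\in H$ be orthogonal to all these values. Let $\phi\in C([0,1];L^1\cap L^2)$ be the mild solution of

$$-\partial_t\phi+A\phi+DF(x,u)^{\mathsf T}\phi=0,\qquad\phi(1)=\rho\psi.$$

For $g\in C^1([0,1];\mathcal B)$,

$$\frac d{dt}(\phi,g)=\big(\phi,\ \dot g+Ag+DF(x,u)g\big).\tag{4.5}$$

Taking $g=\delta$ shows that $(\phi(t),\sigma_k)=0$ for all $t$ and $k$.

Consider the Lie algebra of continuous polynomial maps $\mathcal B\to\mathcal B$, with bracket $[X,Z]=DZ\,X-DX\,Z$. We identify elements of $\mathcal B$ with constant maps. Put $Z_0(u)=-Au-F(\cdot,u)$, and define

$$\mathfrak N=\{Z:(\phi(t),Z(u(t)))=0\text{ for all }t\},\qquad\mathfrak M=\{X:[X,\mathfrak N]\subset\mathfrak N\}.$$

By the Jacobi identity, $\mathfrak M$ is a Lie algebra. Consequently $\mathfrak I=\mathfrak M\cap\mathfrak N$ is an ideal of $\mathfrak M$.

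We claim that $Z_0$ and the $\sigma_k$ belong to $\mathfrak M$. Write $u=y+\sigma w$, so that $y\in C^1([0,1];\mathcal B)$ and $\dot y=Z_0(u)$. For $Z\in\mathfrak N$, put

$$\Pi(t,\omega)=\big(\phi(t),Z(y(t)+\sigma\omega)\big).$$

By (4.5), the coefficients of this polynomial are $C^1$. Lemma 2.3 gives $\Pi\equiv0$. At $\omega=w(t)$, the identity $\partial_{\omega_k}\Pi=0$ says that $[\sigma_k,Z]\in\mathfrak N$. By (4.5), the identity $\partial_t\Pi=0$ says that $[Z_0,Z]\in\mathfrak N$. This proves the claim.

We next show that $Y=\mathfrak I\cap\mathcal D$ is saturated. It contains the $\sigma_k$. It is closed because $g\mapsto(\phi(t),g)$ and $g\mapsto(\phi(t),DZ(u(t))g)$ are continuous on $\mathcal B$. This gives (S1).

For $g\in Y$, all the maps $\operatorname{ad}_g^kZ_0$ with $k\ge1$ lie in $\mathfrak I$. Since $\operatorname{ad}_g^dZ_0=-d!\,F_d(g)$, we obtain (S2).

Finally, let $g,g_1\in Y$ have disjoint supports. The maps

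$$X=[g_1,Z_0]=-Ag_1-DF(\cdot,u)g_1,\qquad Z=\operatorname{ad}_g^{d-1}Z_0=-D^{d-1}F(\cdot,u)[g,\dots,g]$$

belong to $\mathfrak I$. In their bracket, every term containing both $g$ and $g_1$ as pointwise factors vanishes. What remains is the constant map

$$[X,Z]=(d-1)!\,DF_d(g)Ag_1.$$

Together with (4.3), this proves (S3).

Lemma 4.2 now shows that $\phi(t)=0$ in $\mathcal O$ for all $t$. Applying (4.5) to constant $g\in C_c^\infty(\mathcal O;\mathbb R^N)$ gives $A\phi(t)=0$ in $\mathcal O$. By Proposition 2.1, $\phi(1)=0$, and so $\psi=0$. ∎

## 5. Exponential mixing

Let $BL$ be the space of bounded Lipschitz functions on $H$, with norm $\|\varphi\|_{BL}=\|\varphi\|_\infty+\operatorname{Lip}\varphi$.

**Theorem 5.1.** *Suppose (3.1)–(3.2) and (N1)–(N3) hold. For every $\varepsilon\in(0,1]$, system (1.1) has a unique invariant probability measure $\mu^\varepsilon$ on $H$. There are $C,\gamma>0$, depending on $\varepsilon$, such that*

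$$\sup_{u_0\in H}\Big|\mathbb E\,\varphi(u^\varepsilon(t))-\int\varphi\,d\mu^\varepsilon\Big|\le Ce^{-\gamma t}\|\varphi\|_{BL}\qquad(t\ge0,\ \varphi\in BL).\tag{5.1}$$

*For every nonempty open set $G\subset H$, there is $C_G$ such that $\mu^\varepsilon(G)\ge e^{-C_G/\varepsilon}$ for all $\varepsilon\in(0,1]$.*

We start with uniform irreducibility.

**Lemma 5.2.** *For every $t>0$ and every nonempty open set $G\subset H$, there is $C$ such that*

$$\inf_{u_0\in H}\mathbb P(u^\varepsilon(t)\in G)\ge e^{-C/\varepsilon}\qquad(0<\varepsilon\le1).$$

*Proof.* For large $M$, the state $u^\varepsilon(t/2)$ lies in $K=K_{t/2,M}$ with probability at least $\frac12$. By Theorem 4.1, continuity and compactness, there are finitely many smooth paths $w_i$ and a number $r>0$ with the following property. For each $u\in K$ there is an $i$ such that $\Phi_{t/2}(u,w)\in G$ whenever $\|w-w_i\|_\infty<r$. The Cameron–Martin formula and Jensen's inequality give

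$$\mathbb P(\|\sqrt\varepsilon W-w_i\|_\infty<r)\ge e^{-\|\dot w_i\|_{L^2}^2/(2\varepsilon)}\,\mathbb P(\|W\|_\infty<r).$$

The Markov property completes the proof. ∎

From now on we fix $\varepsilon$ and absorb $\sqrt\varepsilon$ into $\sigma$. This does not affect (N1). To prepare for Section 6, we work with the Feynman–Kac semigroups

$$Q_t\varphi(u_0)=Q^V_t\varphi(u_0)=\mathbb E\Big[e^{\int_0^tV(u(s))ds}\varphi(u(t))\Big],\qquad V\in BL.$$

By (3.5), each $Q_t$ is bounded on $BL$. By subadditivity, the limit

$$\Lambda(V)=\lim_{t\to\infty}t^{-1}\log\|Q_t^V1\|_\infty\tag{5.2}$$

exists and is finite.

**Lemma 5.3.** *Let $K\subset H$ be compact and bounded in $\mathcal B$. Let $e\in\mathcal B$ and $\eta>0$. There are $C,r_0>0$ such that*

$$|Q_1\varphi(u+re)-Q_1\varphi(u)|\le r\big(C\|\varphi\|_\infty+\eta\operatorname{Lip}\varphi\big)$$

*for all $u\in K$, $0<r\le r_0$ and $\varphi\in BL$.*

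*Proof.* Let $\Delta(u,w;v)$ be the value at time one of the solution of (4.4) along $\Phi_\cdot(u,w)$, now with initial value $\delta(0)=e$. For fixed smooth $v$, estimate (2.4) shows that $\Delta$ is a continuous map from $K\times\Omega$ to $H$. It also gives

$$\sup_{s\le1}\|\Phi_s(u+re,w+rv)-\Phi_s(u,w)\|_\infty\le Cr\tag{5.3}$$

for all $w$. For $w$ in a bounded set, Taylor's formula then yields

$$\|\Phi_1(u+re,w+rv)-\Phi_1(u,w)-r\Delta(u,w;v)\|_\infty\le Cr^2.\tag{5.4}$$

Fix $\eta'>0$ and a compact set $\Omega_0\subset\Omega_*$ of Wiener measure at least $1-\eta'$. By Proposition 4.4, each $(u,w)\in K\times\Omega_0$ admits a smooth $v$ with $\|\Delta(u,w;v)\|<\eta'$. This inequality persists in a neighborhood. By compactness, there are $\varrho>0$ and a finite set $\mathcal V$ of smooth paths such that, for each $(u,w)\in K\times\Omega_0$, some $v\in\mathcal V$ satisfies

$$\|\Delta(u,w';v)\|<\eta'\quad\text{whenever }\|w'-w\|_\infty<\varrho.$$

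Cover $\Omega_0$ by finitely many balls of radius $\varrho$ centered in $\Omega_0$. Choose Lipschitz functions $\chi_1,\dots,\chi_J\ge0$ supported in these balls, with sum at most one on $\Omega$ and equal to one on $\Omega_0$. Put $\chi_0=1-\sum_{i\ge1}\chi_i$. For a given $u\in K$, let $v_i\in\mathcal V$ be a path that works on the $i$-th ball, and let $v_0=0$.

Write $\Psi(u,w)=\exp\int_0^1V(\Phi_s(u,w))\,ds$. By the Cameron–Martin formula,

$$Q_1\varphi(u+re)=\sum_{i=0}^J\mathbb E\Big[Z_i\,\chi_i(W+rv_i)\,\Psi(u+re,W+rv_i)\,\varphi\big(\Phi_1(u+re,W+rv_i)\big)\Big],$$

where $Z_i=\exp\big(-r\int\dot v_i\cdot dW-\frac{r^2}2\int|\dot v_i|^2\big)$.

Replace $Z_i$ by one, $\chi_i(W+rv_i)$ by $\chi_i(W)$, and $\Psi(u+re,W+rv_i)$ by $\Psi(u,W)$. By (5.3) and $\mathbb E|Z_i-1|\le Cr$, the total error is at most $Cr\|\varphi\|_\infty$. The remaining difference from $Q_1\varphi(u)$ is at most

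$$e^{\|V\|_\infty}\operatorname{Lip}\varphi\sum_{i=0}^J\mathbb E\Big[\chi_i(W)\,\|\Phi_1(u+re,W+rv_i)-\Phi_1(u,W)\|\Big].$$

By (5.4), the terms with $i\ge1$ sum to at most $r\eta'+Cr^2$. By (3.5), the term with $i=0$ is at most $C_er\eta'$, where $C_e$ does not depend on $\eta'$. Choose $\eta'$ small, and then $r_0$ small. ∎

The far field contracts only at the fixed rate $\lambda$, however large $V$ is. The next lemma shows that this is enough, because the contraction holds pathwise and so survives the weight.

**Lemma 5.4.** *If $\Lambda(V)=0$, there are $T,C>0$ such that*

$$\operatorname{Lip}(Q_T\varphi)\le\tfrac12\operatorname{Lip}\varphi+C\|\varphi\|_\infty\qquad(\varphi\in BL).\tag{5.5}$$

*Proof.* Choose $C_1$ with $\operatorname{Lip}(Q_1\varphi)\le C_1\|\varphi\|_{BL}$. Since $\|Q_t1\|_\infty=e^{o(t)}$, we can fix $t\ge1$ such that

$$C_0C_1e^{-\lambda t/2}\|Q_t1\|_\infty\le\tfrac14.$$

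Put $T=t+1$. Let $u,u'$ be solutions with the same noise and with initial data $u_0,u_0'\in\mathcal B$ at distance $r$. By (3.5),

$$|Q_T\varphi(u_0')-Q_T\varphi(u_0)|\le Cr\|\varphi\|_\infty+\mathbb E\Big[e^{\int_0^tV(u)ds}\,\big|Q_1\varphi(u'(t))-Q_1\varphi(u(t))\big|\Big].$$

By (3.5) again, we can choose $M$ so large that the event $\{\sup_{[0,t]}|W|>M\}$ contributes at most $\frac18r\|\varphi\|_{BL}$ to the expectation.

On the complementary event, $u(t)\in K_{t,M}$. By Lemma 3.3, some $e$ in a fixed finite set satisfies

$$\|u'(t)-u(t)-re\|\le C_0e^{-\lambda t/2}r.$$

Replacing $u'(t)$ by $u(t)+re$ therefore costs at most $\frac14r\|\varphi\|_{BL}$. Apply Lemma 5.3 to each such $e$, with $\eta=1/(8\|Q_t1\|_\infty)$. For small $r$, the remaining contribution is at most $r\big(C\|\varphi\|_\infty+\frac18\operatorname{Lip}\varphi\big)$.

This proves the required bound for nearby points of $\mathcal B$. Subdivision of segments and density give (5.5). ∎

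**Proposition 5.5.** *For every $V\in BL$ there are $T>0$, $\theta\in(0,1)$, a function $\psi\in BL$ with $\inf\psi>0$, and a bounded linear functional $\nu$ on $BL$, such that $Q_T\psi=e^{T\Lambda(V)}\psi$ and*

$$\big\|e^{-kT\Lambda(V)}Q_{kT}\varphi-\nu(\varphi)\psi\big\|_{BL}\le C\theta^k\|\varphi\|_{BL}\qquad(k\in\mathbb N).\tag{5.6}$$

*In particular, $Q_t1(u_0)\asymp e^{t\Lambda(V)}$ uniformly in $t\ge0$ and $u_0\in H$.*

*Proof.* Subtracting a constant from $V$, we may assume $\Lambda(V)=0$. Put $Q=Q_T$, with $T$ from Lemma 5.4.

**Step 1: the eigenfunction.** For $0<s<1$, let $\psi_s=\sum_{k\ge0}s^kQ^k1$. Then $\psi_s=1+sQ\psi_s$. Applying (5.5) to the partial sums gives $\operatorname{Lip}\psi_s\le2C\|\psi_s\|_\infty$.

We have $\|\psi_s\|_\infty\to\infty$ as $s\uparrow1$. Otherwise $\psi_1$ would be bounded, and $Q\psi_1=\psi_1-1\le(1-\|\psi_1\|_\infty^{-1})\psi_1$ would force $\Lambda(V)<0$.

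Along a sequence $s\uparrow1$, the functions $\widehat\psi_s=\psi_s/\|\psi_s\|_\infty$ converge uniformly on compact sets to some $\psi\in BL$ with $\psi\ge0$. By uniform tightness, $Q\widehat\psi_s\to Q\psi$ uniformly on $H$. The identity $\widehat\psi_s=\|\psi_s\|_\infty^{-1}+sQ\widehat\psi_s$ then shows that $\widehat\psi_s\to\psi$ uniformly.Hence $Q\psi=\psi$ and $\|\psi\|_\infty=1$. Lemma 5.2 gives $\inf\psi>0$. This also proves the last assertion of the proposition.

**Step 2: the spectral gap.** The operator $\widetilde Q\varphi=\psi^{-1}Q(\psi\varphi)$ is Markov. Since $\sup_k\|Q^k1\|_\infty<\infty$, iteration of (5.5) gives

$$\operatorname{Lip}(\widetilde Q^k\varphi)\le C_2\,2^{-k}\operatorname{Lip}\varphi+C_2\operatorname{osc}\varphi.$$

Here we have subtracted a constant from $\varphi$ to replace its supremum by its oscillation. Fix $k\ge1$ with $C_22^{-k}\le\frac14$, and set

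$$|\varphi|_*=\max\{\operatorname{osc}\varphi,\ \operatorname{Lip}\varphi/(4C_2)\}.$$

Suppose $|\varphi|_*\le1$. Then $\operatorname{Lip}(\widetilde Q^k\varphi)\le2C_2$. On a fixed ball $G$ of diameter $1/(8C_2)$, the oscillation of $\varphi$ is at most $\frac12$. By Lemma 5.2, $\widetilde Q^k1_G\ge p$ for some $p\in(0,1)$. Therefore $\operatorname{osc}(\widetilde Q^k\varphi)\le1-p/2$.

We have shown that $|\widetilde Q^k\varphi|_*\le(1-p/2)|\varphi|_*$. The intervals $[\inf\widetilde Q^j\varphi,\sup\widetilde Q^j\varphi]$ are nested, so $\widetilde Q^j\varphi$ converges exponentially in $BL$ to a constant. This is (5.6). ∎

**Proof of Theorem 5.1.** An invariant measure exists by the Krylov–Bogoliubov argument and Lemma 3.2. Apply Proposition 5.5 with $V=0$, for which we can take $\psi=1$. Integrating (5.6) against any invariant measure $\mu$ gives $\int\varphi\,d\mu=\nu(\varphi)$. This proves uniqueness, and also (5.1) at the times $kT$. The left side of (5.1) is nonincreasing in $t$, so (5.1) holds at all times. The lower bound on $\mu^\varepsilon(G)$ follows from invariance and Lemma 5.2. ∎

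## 6. Large deviation principles of occupation measures

Let $\mathcal P(H)$ be the space of probability measures on $H$ with the weak topology. Define

$$L_t=\frac1t\int_0^t\delta_{u^\varepsilon(s)}\,ds,\qquad I(\nu)=\sup_{V\in BL}\Big(\int V\,d\nu-\Lambda(V)\Big).$$

**Theorem 6.1.** *Suppose (3.1)–(3.2) and (N1)–(N3) hold, and fix $\varepsilon\in(0,1]$. Then $I$ is a convex good rate function on $\mathcal P(H)$ whose only zero is $\mu^\varepsilon$. For every Borel set $S\subset\mathcal P(H)$,*

$$-\inf_{S^\circ}I\le\liminf_{t\to\infty}\frac1t\log\inf_{u_0\in H}\mathbb P(L_t\in S)\le\limsup_{t\to\infty}\frac1t\log\sup_{u_0\in H}\mathbb P(L_t\in S)\le-\inf_{\overline S}I.$$

*Proof.* We verify the hypotheses of Proposition 2.2, allowing the initial point to depend arbitrarily on $t$. This yields the stated uniformity. We work with $L_t'=t^{-1}\int_1^{t+1}\delta_{u(s)}\,ds$, whose total variation distance from $L_t$ is at most $2/t$.

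**Step 1: differentiability of $\Lambda$.** By Proposition 5.5,

$$t^{-1}\log\mathbb E\exp\Big(t\int V\,dL_t'\Big)\longrightarrow\Lambda(V)$$

uniformly in $u_0$. Fix $V,V'\in BL$, and take $T$ from Proposition 5.5 for $V$. Expanding the exponential and using (3.5), we see that $z\mapsto Q_T^{V+zV'}$ is an entire function with values in the bounded operators on the complexification of $BL$.

By (5.6), the operator at $z=0$ has a simple leading eigenvalue, and the rest of its spectrum lies in a strictly smaller disc. Analytic perturbation theory [12, Chapter VII] gives the same picture for small $z$, with an analytic eigenvalue $e(z)$. The spectral projection of the function $1$ is nonzero at $z=0$, and hence for small $z$. Thus, for small real $z$,

$$\Lambda(V+zV')=T^{-1}\log|e(z)|.$$

In particular, $\Lambda$ is Gateaux differentiable.

**Step 2: exponential tightness.** Put $\ell(u)=\inf\{M>0:u\in K_{1,M}\}$, with $\inf\emptyset=\infty$. This function has compact sublevel sets. Let $O_j$ be the oscillation of $W$ on $[j,j+1]$. For $j\ge1$ and $s\in[j,j+1]$, we have $\ell(u(s))\le O_{j-1}+O_j$.

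The $O_j$ are independent and identically distributed, with all exponential moments finite. Therefore

$$\mathbb P\Big(\int\ell\,dL_t'>R\Big)\le e^{(C-R)t}\qquad(t\ge1),$$

uniformly in $u_0$. By Prokhorov's theorem, the set $\{\nu:\int\ell\,d\nu\le R\}$ is compact.

**Step 3: conclusion.** Let $E$ be the space of finite signed measures on $H$, with the topology generated by $BL$. Its dual is $BL$, and $\mathcal P(H)$ is a closed subset carrying its usual weak topology. Proposition 2.2 gives the LDP for $L_t'$ in $E$, and hence in $\mathcal P(H)$. Exponential equivalence [5, Theorem 4.2.13] transfers it to $L_t$.

If $I(\nu)=0$, then $z\int V\,d\nu\le\Lambda(zV)$ for all real $z$. Hence $\int V\,d\nu$ is the derivative of $\Lambda(zV)$ at $z=0$, so $I$ has at most one zero. Jensen's inequality for the stationary solution gives $\int V\,d\mu^\varepsilon\le\Lambda(V)$ for all $V$. Thus $I(\mu^\varepsilon)=0$. ∎

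## 7. Failure for the classical Laplacian

For $\alpha=1$, superlinear absorption screens out a distant force, however strong it is. This is the effect behind the Keller–Osserman bound [13]. In the next result we use the space $H$ with $\alpha=1$ in the definition of the weight. Lemma 3.2 remains valid with the same proof.

**Proposition 7.1.** *Let $\alpha=1$ and $N=1$, and let $\sigma_1,\dots,\sigma_m\in\mathcal D$ be arbitrary. There is $q\in C_b^\infty(\mathbb R^n)$, equal to one outside a ball, such that (1.1) with $F=u^3+q(x)u$ has at least two invariant measures for every $\varepsilon$. The conclusions of Theorems 4.1, 5.1 and 6.1 all fail for this equation.*

*Proof.* After a translation, the noise vanishes on the unit ball $O$. The function $\beta(x)=\sqrt{2n+8}\,(1-|x|^2)^{-1}$ satisfies $\Delta\beta\le\beta^3$ in $O$.

Choose a smooth radial function $\underline u$ on $O$ that equals $-\beta$ near $\partial O$, is positive at the origin, and satisfies $\Delta\underline u>0$ on its zero set. Choose $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ wherever $\underline u\ne-\beta$. Put $q=1-M\chi\underline u$. Then

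$$-\Delta\underline u+\underline u^3+q\underline u=\big(-\Delta\underline u+\underline u^3+\underline u\big)-M\chi\underline u^2.$$

The expression in parentheses is negative where $\chi<1$, and also near the zero set of $\underline u$. Hence the whole expression is nonpositive in $O$ for large $M$.

Since $\underline u\to-\infty$ at $\partial O$, the comparison principle shows that the closed sets

$$S_+=\{u:u\ge\underline u\text{ in }O\},\qquad S_-=\{u:u\le-\underline u\text{ in }O\}$$

are invariant for every path of the noise. They are nonempty and disjoint, so approximate controllability fails. Each carries an invariant measure by the Krylov–Bogoliubov argument.

Finally, the uniform upper bound of Theorem 6.1 would force the rate function to have infimum zero on the measures carried by $S_+$. These measures lie in the open set $\{\nu:\nu(H\setminus S_-)>\frac12\}$, which $L_t$ never enters when $u_0\in S_-$. This contradicts the uniform lower bound. ∎
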